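\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathbf M}
\newcommand{\br}{\mathbf r}
\newcommand{\bd}{\mathbf d}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\pp}{\mathsf p}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
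\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A combinatorial rule for $GL$-multiplicities\\ of affine type $A$ quiver loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a positive combinatorial rule for the irreducible decomposition of the coordinate ring of every orbit closure of an affine type $A$ quiver, in every orientation. It contains the rule of Cavey--Hardt--Yong for finite type $A$. No hypothesis is placed on the orbit: its closure need not be normal, Cohen--Macaulay, or a cone. The rule counts highest-weight elements in a crystal formed by the standard monomials of a squarefree initial ideal.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
The coordinate ring of a quiver orbit closure is a representation of a product of general linear groups. When the quiver is an oriented path, Cavey, Hardt and Yong \cite{CHY} found a positive rule for its multiplicities. It counts tuples of integer matrices that avoid long antidiagonals. We solve the same problem when the path is closed into a cycle, with arbitrary orientation. Conjugacy classes of matrices and equivalence classes of matrix pencils are the two smallest cases.

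Closing the path changes the geometry. The proof in \cite{CHY} rests on the realization of type $A$ loci inside Schubert varieties \cite{KR}. For a cycle, orbits depend on eigenvalues, and Zwara \cite{Zwara} found an orbit closure of $3\times3$ pencils that is neither unibranch nor Cohen--Macaulay. Such a variety is not locally a Schubert variety, and the functions on a desingularization give only its normalization.

The earlier results known to us concern consistently oriented cycles, whose nilpotent loci embed in affine Schubert varieties \cite{Lusztig}. For nilpotent conjugacy classes, the graded multiplicities were studied by Shimozono--Weyman \cite{SW} and have a positive formula due to Shimozono \cite{Shimozono}. Other conjugacy classes are related to these by Borho--Kraft \cite{BorhoKraft}. For longer oriented cycles, there are formulas in special cases by Orr--Shimozono \cite{OS}, Frohmader--Heaton \cite{FH} and Krylov--Wang \cite{KW}. Our rule covers all orientations and all orbits, and it computes the coordinate ring itself.

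\subsection{Main result}\label{sec:main}
Let $Q$ have vertex set $\Z/n$, where $n\geq1$, and let edge $v$ join $v$ to $v+1$. This edge is \emph{forward} if it points from $v$ to $v+1$, and \emph{backward} otherwise. A loop counts as forward. We number the vertices so that edge $0$ is forward.

Fix a dimension vector $\bd=(d_v)$. A point $L\in\rep_Q(\bd)$ has one matrix $L_e$ for each edge $e$. Its rows are indexed at the tail $e^-$ and its columns at the head $e^+$, and it acts on row vectors. The group $GL=\prod_vGL_{d_v}$ acts by base change. As in \cite{CHY}, we normalize the action so that the coordinate $z^{(e)}_{ab}$ has weight $\varepsilon_a^{(e^-)}-\varepsilon_b^{(e^+)}$. Fix any $L$ and let $\Omega=\overline{GL\cdot L}$.

We use a periodic version of the $Q$-shape of \cite{KR,CHY}. Split each vertex that lies between two forward edges, or between two backward edges. Join its two copies by a \emph{phantom} edge of the other direction, carrying an identity matrix. The resulting quiver $\widetilde Q$ has $2\ell$ edges, which alternate in direction.

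Unroll $\widetilde Q$ into a path with vertex set $\Z$ and spaces $V_k$. Edge $k$ joins $k$ to $k+1$, and edge $0$ lies over edge $0$ of $Q$. Thus even edges are forward and even vertices are sources. The matrix of edge $k$ occupies a rectangular region $\R_k$ of an infinite staircase:
\[
\begin{matrix}
 & &\R_3&\R_4\\
 &\R_1&\R_2& \\
\R_{-1}&\R_0& &
\end{matrix}
\]
Let $\rk_{[i,j]}(L)$ be the rank of the matrix formed by $\R_i,\dots,\R_j$, with zeros elsewhere. It is $0$ if $j<i$.

Now fold the staircase into a matrix $\Phi_L(s)$ with block rows $0,2,\dots,2\ell-2$ and block columns $1,3,\dots,2\ell-1$. It is the sum of the blocks of the $2\ell$ edges of $\widetilde Q$, each in its place, with the block of edge $2\ell-1$ multiplied by $s$. Let $f_1\mid\cdots\mid f_\rho$ be its nonzero invariant factors. Let $\delta_a$ be the number of nonzero roots of $f_a$, with multiplicity. Writing $x_+=\max(x,0)$, define the array $\br=\br(\Omega)$ by
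\begin{equation}\label{eq:r}
r_{[i,j]}=
\begin{cases}
\displaystyle\min_{k\geq0}\Big(\rk_{[i,j-2\ell k]}(L)+\sum_{a=1}^{\rho}(k-\delta_a)_+\Big)&\text{if $i$ and $j$ are even,}\\[2mm]
\rk_{[i,j]}(L)&\text{otherwise.}
\end{cases}
\end{equation}
If every $\delta_a$ is zero, then $r_{[i,j]}=\rk_{[i,j]}(L)$ in all cases; see \eqref{eq:nu} and \eqref{eq:rnu}.

Let $\M=(M_e)$ be a tuple of nonnegative integer matrices of the same sizes as the $L_e$. Repeat it periodically in the non-phantom regions. A position is \emph{occupied} if it is phantom or holds a positive entry. An \emph{antidiagonal} is a sequence of occupied positions, each strictly northeast of the one before. Let $\ad_{[i,j]}(\M)$ be the greatest length of an antidiagonal in $\R_i\cup\dots\cup\R_j$. The \emph{admissible} tuples are
\[
\Adm(\br)=\{\M:\ad_{[i,j]}(\M)\leq r_{[i,j]}\text{ for all }i\leq j\}.
\]
Membership can be tested in polynomial time (Remark~\ref{rem:finite}).

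The word $\row(M)$ lists the row indices of the entries of $M$, with multiplicity, reading down each column and taking the columns from left to right. Put $\col(M)=\row(M^T)$. For a word $\mathbf c$ in $[d]=\{1,\dots,d\}$, form $\mathbf c^*$ by reversing $\mathbf c$ and replacing each letter $c$ by the elements of $[d]\setminus\{c\}$ in decreasing order. The \emph{reading word} of $\M$ at $v\in\Z/n$ is $\mathbf a_v\mathbf b_v$, where
\[
\mathbf a_v=\begin{cases}\col(M_{v-1})^*&\text{edge $v-1$ forward,}\\ \row(M_{v-1})&\text{edge $v-1$ backward,}\end{cases}
\qquad
\mathbf b_v=\begin{cases}\row(M_v)&\text{edge $v$ forward,}\\ \col(M_v)^*&\text{edge $v$ backward.}\end{cases}
\]
We call $\M$ \emph{highest-weight} if, for every $a$, every suffix of every reading word has at least as many letters $a$ as letters $a+1$. Let $z^{\M}$ be the monomial with exponents $\M$, and let $\wt(\M)$ be its weight.

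\begin{theorem}\label{thm:main}
Let $\Omega$ be any orbit closure of an affine type $A$ quiver. The multiplicity in $\C[\Omega]$ of the irreducible $GL$-module of highest weight $\Lambda$ is
\[
m_{\Omega,\Lambda}=\#\{\M\in\Adm(\br(\Omega)):\M\text{ is highest-weight and }\wt(\M)=\Lambda\}.
\]
\end{theorem}

To recover \cite[Theorem~1.1]{CHY}, close a path through a vertex of dimension zero, directing the two new edges so that the ends of the path are not split. All $\delta_a$ vanish. Both $\rk$ and $\ad$ are additive across the new vertex, so only intervals within one copy of the path matter.

Behind the rule is a monomial basis. The term order $\prec$ is defined in Section~\ref{sec:grobner} and does not depend on $\Omega$.

\begin{theorem}\label{thm:basis}
The $\prec$-standard monomials of $\C[\Omega]$ are the $z^{\M}$ with $\M\in\Adm(\br(\Omega))$. In particular, $\init_\prec I(\Omega)$ is squarefree.
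\end{theorem}

For example, let $Q$ be a loop and $L=\operatorname{diag}(1,2)$. Then $\Phi_L=L+sI$ and $(\delta_1,\delta_2)=(0,2)$, so $r_{[0,0]}=1$ and $r_{[0,2]}=2$. These bounds force $M_{12}M_{21}=0$ and $M_{11}=0$. Such a matrix is highest-weight exactly when it is supported at $(1,2)$, and it is then admissible. So each highest weight $(a,-a)$ with $a\geq0$ occurs once.

\subsection{Proof methods and organization of the paper}
We first treat \emph{rank loci}, which are defined by arbitrary upper bounds on the $\rk_{[i,j]}$. Section~\ref{sec:prelim} collects background. Section~\ref{sec:lace} shows that the antidiagonal lengths of any tuple are the ranks of some representation, using the lacing diagram moves of Buch--Feh\'er--Rim\'anyi \cite{BFR}. Section~\ref{sec:crystal} shows that the crystal operators of \cite{CHY} preserve antidiagonal lengths on a cycle.

Section~\ref{sec:grobner} computes the initial ideal of a rank locus. One inclusion comes from the degeneration of Knutson--Miller--Shimozono, who noted that it applies to nilpotent cyclic quivers \cite[Remark~4.7]{KMS}. The other comes from a Frobenius splitting pushed forward from a product of flag varieties, in the manner of Mehta--van der Kallen \cite{MvdK} and He--Thomsen \cite{HT}. We compute its leading term and apply an argument of Knutson \cite{Knutson}.

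Section~\ref{sec:eigen} sends the eigenvalues of an arbitrary orbit to zero and proves that the flat limit is a reduced rank locus. Section~\ref{sec:proof} deduces the theorems, and Section~\ref{sec:pencils} applies them to pencils.

We do not treat quivers with a branch vertex. Our splitting needs exactly two edge ends at each vertex, and simultaneous splittings already fail to exist in type $D$ \cite{KRD}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Corners and thresholds}
The \emph{lines at $k$} are the rows ($k$ even) or columns ($k$ odd) of the staircase indexed by the basis of $V_k$. A \emph{threshold at $k$} is an integer between $0$ and $\dim V_k$. Take thresholds $p$ at $k$ and $q$ at $k+1$. For even $k$, the \emph{corner} $\R_k(p,q)$ uses the lines $\leq p$ at $k$ and $\leq q$ at $k+1$. For odd $k$, it uses the lines $>p$ and $>q$. So corners are northwest in even regions and southeast in odd regions.

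Let $\ad_k(p,q)$ be the greatest length of an antidiagonal of $\M$ in this corner. Consecutive regions share only the lines at their common vertex, so
\begin{equation}\label{eq:thresholds}
\ad_{[i,j]}(\M)=\max_{p_i,\dots,p_{j+1}}\ \sum_{k=i}^j\ad_k(p_k,p_{k+1}).
\end{equation}
In a phantom region of size $d$, the value $\ad_k(p,q)$ is $\min(p,q)$ for even $k$ and $d-\max(p,q)$ for odd $k$.

For a partial permutation matrix $w$ in $\R_k$, let $w(p,q)$ count its $1$'s in $\R_k(p,q)$. Write $w\leq u$ if $w(p,q)\leq u(p,q)$ for all $p,q$. In a square region the identity is the greatest element.

\begin{lemma}\label{lem:perm}
There is a partial permutation matrix $w_k$ with $w_k(p,q)=\ad_k(p,q)$ for all $p,q$. In a phantom region it is the identity.
\end{lemma}
\begin{proof}
By rotation, assume $k$ is even. Consider lattice paths from the southwest to the northeast point of $\R_k(p,q)$, with steps north, east, or diagonally across an occupied position. The greatest number of diagonal steps is $\ad_k(p,q)$. A path for $(p-1,q)$ meets any path for $(p,q-1)$ at a lattice point. Exchanging their tails gives
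\[
\ad_k(p,q)-\ad_k(p-1,q)-\ad_k(p,q-1)+\ad_k(p-1,q-1)\geq0.
\]
Take these integers as the entries of $w_k$. Adding one line increases $\ad_k$ by at most one, so all row and column sums are at most one.
\end{proof}

\subsection{Matrix Schubert varieties}\label{sec:msv}
Let $X_w$ be the variety of matrices in $\R_k$ whose corner ranks are at most those of $w$. We use the following facts from \cite{Fulton,KM}; see also \cite[Chapters~15, 16]{MS}. Here $B_-$ and $B_+$ are the groups of lower and upper triangular matrices.

For even $k$, the matrices with the same corner ranks as $w$ form the set $B_-wB_+$. These sets partition the space of matrices, and the closure of $B_-wB_+$ is $X_w$. For odd $k$, exchange $B_-$ and $B_+$. If swapping two adjacent lines changes $w$, it changes $\dim X_w$ by one. For a term order that selects the antidiagonal term of every minor, $\init I(X_w)$ is generated by the antidiagonal products of length $w(p,q)+1$ in the corners $\R_k(p,q)$.

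\subsection{Rank loci}
For any array $\br$ of nonnegative integers, the \emph{rank locus} is the reduced variety
\[
\Omega(\br)=\{N\in\rep_Q(\bd):\rk_{[i,j]}(N)\leq r_{[i,j]}\text{ for all }i\leq j\}.
\]
Multiplying one $N_e$ by a nonzero scalar only rescales block rows and columns of the staircase. Hence $I(\Omega(\br))$ is \emph{multihomogeneous}, that is, homogeneous in the variables of each edge. The next lemma holds over any field.

\begin{lemma}\label{lem:flags}
For each $N$ there are complete flags $F_v$, $v\in\Z/n$, with the following property. If $N'_e=b_eN_eb'_e$, where $b_e$ and $b'_e$ are invertible and stabilize $F_{e^-}$ and $F_{e^+}$ respectively, then $\rk_{[i,j]}(N')=\rk_{[i,j]}(N)$ for all $i\leq j$.
\end{lemma}
\begin{proof}
Put $U_{i,i}=V_i$ for even $i$ and $U_{i,i}=0$ for odd $i$. Let $U_{i,k+1}$ be the image ($k$ even) or preimage ($k$ odd) of $U_{i,k}$ under the matrix in $\R_k$. Consider the linear map formed by $\R_i,\dots,\R_{k-1}$. By induction, $U_{i,k}$ is the projection of its kernel to $V_k$ for even $k$, and the intersection of its image with $V_k$ for odd $k$. Therefore
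\begin{equation}\label{eq:increments}
\rk_{[i,k]}(N)-\rk_{[i,k-1]}(N)=\begin{cases}\dim U_{i,k+1}&k\text{ even,}\\ \operatorname{codim}U_{i,k+1}&k\text{ odd.}\end{cases}
\end{equation}
For $i'<i$, the spaces $U_{i',i}$ and $U_{i,i}$ are comparable. So for fixed $k$ the $U_{i,k}$ form a chain. These chains are periodic in $k$, and the two ends of a phantom edge have the same proper nonzero members. Let $F_v$ refine the chain at $v$. By induction on $k$, the representation $N'$ has the same spaces $U_{i,k}$. Now apply \eqref{eq:increments}.
\end{proof}

\subsection{Crystals}\label{sec:crystalfacts}
Our conventions are those of \cite{BS}. Words in $[d]$ form a $GL_d$-crystal in which concatenation is the tensor product. Its highest-weight elements are those satisfying the suffix condition of Section~\ref{sec:main}. An operator applied to a tensor product acts on any run of consecutive factors either trivially or as that same operator. The map $\mathbf c\mapsto\mathbf c^*$ exchanges raising and lowering operators, so it realizes the dual crystal up to a power of the determinant.

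The operators on $\row(M)$ and $\col(M)$ come from operators on matrices, which move one unit between adjacent rows or adjacent columns. RSK identifies this double crystal with $\bigsqcup_\lambda\mathcal B_\lambda\times\mathcal B_\lambda$, where $\mathcal B_\lambda$ is the irreducible crystal of highest weight $\lambda$ \cite{DK,vL}.

Let $\dec(\mathbf c)$ be the greatest length of a strictly decreasing subword. Define $\dec_{\leq p}$ and $\dec_{>p}$ by restricting the letters. The function $\dec$ is constant on crystal components. The component of $\mathbf c$ embeds in a tensor product of columns of weakly decreasing lengths, and also in one with weakly increasing lengths. These embeddings are given by the tableau and the antitableau of $\mathbf c$. Let $C(\mathbf c)$ be the first column of the former and $C'(\mathbf c)$ the last column of the latter. Schensted's theorem gives
\begin{equation}\label{eq:schensted}
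\dec_{\leq p}(\mathbf c)=|C(\mathbf c)\cap[p]|,\qquad \dec_{>p}(\mathbf c)=|C'(\mathbf c)\setminus[p]|.
\end{equation}

\section{Lacing diagrams and their ranks}\label{sec:lace}

A \emph{lacing diagram} $\bw=(w_k)$ is a representation of $\widetilde Q$ by partial permutation matrices. In this section phantom edges are treated like all others.

Over a finite interval, regard the lines as vertices of a graph and the $1$'s as its edges. This graph is a disjoint union of paths, each meeting a region at most once. Hence $\rk_{[i,j]}(\bw)$ is the size of a maximum matching, and it does not change when the $1$'s are replaced by nonzero scalars. Put
\[
\tau_{[i,j]}(\bw)=\max_{p_i,\dots,p_{j+1}}\ \sum_{k=i}^jw_k(p_k,p_{k+1}).
\]
Let $\tau_{[i,j]}(\bw;q)$ be the same maximum with $p_{j+1}=q$ fixed. The $1$'s counted by such a sum form a matching, so $\tau\leq\rk$.

\begin{proposition}\label{prop:lace}
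For every lacing diagram $\bw$ there is a lacing diagram $\bu\geq\bw$ with $\rk_{[i,j]}(\bu)=\tau_{[i,j]}(\bw)$ for all $i\leq j$.
\end{proposition}
\begin{proof}
Let $\mathcal W$ be the set of diagrams lying below some $\bu$ with $\rk(\bu)\leq\tau(\bw)$. If $\bw\leq\bu$, then $\tau(\bw)\leq\tau(\bu)\leq\rk(\bu)$. So it suffices to show that $\bw\in\mathcal W$.

\smallskip
\noindent\emph{Step 1: the moves.}
Fix $v\in\Z/2\ell$ and $1\leq a<\dim V_v$. Let $x$ be a partial permutation matrix in a region adjacent to $v$. Write $x(p)$ for its corner rank with threshold $p$ at $v$, the other threshold being fixed. Swapping lines $a$ and $a+1$ at $v$ replaces $x(a)$ by $x(a-1)+x(a+1)-x(a)$ and leaves the other values alone. The change is at most one. It has a constant weak sign as the other threshold varies, since the sets of thresholds for which the two lines contribute are nested.

Thus $x$ and its swap are comparable; call them $x^\downarrow\leq x^\uparrow$. Their values at $a$ are the floor and the ceiling of $\frac12(x(a-1)+x(a+1))$. In particular, $\downarrow$ and $\uparrow$ preserve order.

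For a diagram $\bx$, form $\bx^{\uparrow\downarrow}$ by replacing $(x_{v-1},x_v)$ with $(x_{v-1}^\uparrow,x_v^\downarrow)$, and similarly for other pairs of arrows. A \emph{move at $v$} passes between any two of $\bx^{\downarrow\downarrow}$, $\bx^{\uparrow\downarrow}$ and $\bx^{\downarrow\uparrow}$. A \emph{relabeling} swaps the two lines in both matrices. It preserves all ranks.

\smallskip
\noindent\emph{Step 2: invariants of the moves.}
A move at $v$ preserves $\tau_{[i,j]}$. It also preserves $\tau_{[i,j]}(\,\cdot\,;q)$ if $j+1\not\equiv v$. To prove this, we check that in each of the three diagrams the threshold $a$ can be avoided at every vertex $k\equiv v$. At an end of the interval this follows from monotonicity. At an interior vertex put $\alpha=x_{v-1}(a-1)+x_{v-1}(a+1)$ and $\beta=x_v(a-1)+x_v(a+1)$. Threshold $a$ contributes at most $\lceil(\alpha+\beta)/2\rceil$, and one of the thresholds $a\pm1$ contributes at least this much.

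Moves also preserve $\mathcal W$. If one of the three diagrams lies below $\bu$, then $\bx^{\uparrow\downarrow}\leq\bu^{\uparrow\downarrow}$, and $\bu^{\uparrow\downarrow}$ lies below either $\bu$ or its relabeling. The same holds for $\downarrow\uparrow$, and $\bx^{\downarrow\downarrow}$ lies below both.

\smallskip
\noindent\emph{Step 3: sorting.}
Among the diagrams reachable from $\bw$ by moves, choose $\bx$ maximizing $\sum_k\dim X_{x_k}$ over one period. Suppose $x_{v-1}\neq x_{v-1}^\uparrow$ for some $v$ and $a$. Then $\bx\mapsto\bx^{\uparrow\downarrow}$ is a move, and maximality forces $x_v\neq x_v^\downarrow$. So this move is a relabeling, and its result is again maximal.

Repeating this for a fixed $v$, we can \emph{sort at $v$}, reaching $x_{v-1}=x_{v-1}^\uparrow$ for every $a$. Count the lines of $\R_{v-1}$ from its northwest corner if $v-1$ is even, and from its southeast corner otherwise. After sorting, the $1$'s of $x_{v-1}$ occupy the first lines at $v$, in the same order as at $v-1$.

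\smallskip
\noindent\emph{Step 4: the ranks of $\bx$.}
Fix $i$. Mark every $1$ of $x_i$. For $k>i$, mark each $1$ of $x_k$ that shares no line with a marked $1$ of $x_{k-1}$. This marks alternate edges of each path, so the number of marks in $[i,k]$ is $\rk_{[i,k]}(\bx)$.

We show by induction on $k\geq i-1$ that, after some sorting, there is a threshold $q$ at $k+1$ with two properties:
\begin{itemize}
\item the marked $1$'s of $x_k$ occupy exactly the lines at $k+1$ that $q$ assigns to $\R_k$;
\item $\tau_{[i,k]}(\bx;q)\geq\rk_{[i,k]}(\bx)$.
\end{itemize}
For $k=i-1$, choose the threshold that assigns no lines. For the inductive step, sort at $k+2$. Since $k+2\not\equiv k+1\pmod{2\ell}$, Step 2 shows that both properties persist. The marked $1$'s of $x_{k+1}$ are those in the lines that $q$ assigns to $\R_{k+1}$. By Step 3 they occupy the first lines at $k+2$. The threshold cutting off these lines has both properties for $k+1$.

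Hence $\rk(\bx)\leq\tau(\bx)=\tau(\bw)$. So $\bx\in\mathcal W$, and $\bw\in\mathcal W$ by Step 2.
\end{proof}

\section{The crystal graph on admissible tuples}\label{sec:crystal}

Dualize the column crystal of each $M_e$. At each vertex, take the tensor product of the two crystals belonging to its two edge ends. By Section~\ref{sec:crystalfacts}, the tuples $\M$ then form a $GL$-crystal with weight function $\wt$, whose components are crystals of irreducible representations. Its operators at $v$ are computed from $\mathbf a_v\mathbf b_v$, so its highest-weight elements are those of Section~\ref{sec:main}. The following extends \cite[Theorem~4.1]{CHY}; we give an independent proof.

\begin{proposition}\label{prop:crystal}
Each function $\ad_{[i,j]}$ is constant on crystal components. Hence $\Adm(\br)$ is a union of components for every array $\br$.
\end{proposition}
\begin{proof}
Allow nonperiodic fillings of the staircase. An operator at $v$ is the composite of the same operator applied at each lift of $v$. For $n\geq2$ this is clear, since different lifts involve different matrices. For $n=1$ it holds because row operators preserve the string lengths of the column crystal, and conversely. Only finitely many lifts affect $[i,j]$, so it suffices to treat one lift.

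In \eqref{eq:thresholds}, fix all thresholds except those at this lift. There are two such thresholds if $v$ is split, and one otherwise. The fixed thresholds truncate the two adjacent non-phantom matrices. In each orientation, the words of the truncated matrices are a suffix $\mathbf a$ of $\mathbf a_v$ and a prefix $\mathbf b$ of $\mathbf b_v$. Define columns
\[
C_1=\begin{cases}C'(\mathbf a)&\mathbf a\text{ a row word,}\\ [d_v]\setminus C(\mathbf c)&\mathbf a=\mathbf c^*,\end{cases}
\qquad
C_2=\begin{cases}C(\mathbf b)&\mathbf b\text{ a row word,}\\ [d_v]\setminus C'(\mathbf c')&\mathbf b=\mathbf c'^*,\end{cases}
\]
where $\mathbf c,\mathbf c'$ are the truncated column words. Duality reverses tensor products and complements columns. So a crystal embedding, up to a determinant twist, sends $\mathbf a\mathbf b$ to a product of columns in which $C_1$ and $C_2$ are adjacent, in that order. The operator therefore preserves $|C_1|$, $|C_2|$ and $\dec(C_1C_2)$.

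If $v$ is split, monotonicity lets us take its two thresholds equal. Let $p$ be the threshold at $v$. By \eqref{eq:schensted}, the contributions to \eqref{eq:thresholds} are as follows.
\begin{itemize}
\item Edge $v-1$ gives $|C_1\setminus[p]|$ if backward, and $|C_1\setminus[p]|+p-|C_1|$ if forward.
\item Edge $v$ gives $|C_2\cap[p]|$ if forward, and $|C_2\cap[p]|+d_v-p-|C_2|$ if backward.
\item A phantom gives $d_v-p$ between forward edges, and $p$ between backward edges.
\end{itemize}
In all four orientations the terms linear in $p$ cancel. The total is $|C_1\setminus[p]|+|C_2\cap[p]|$ plus a constant that depends only on $d_v,|C_1|,|C_2|$. Its maximum over $p$ is $\dec(C_1C_2)$ plus that constant, so it is invariant.

It remains to consider the ends of the interval. If $[i,j]$ omits one of the two matrices, use an empty word for it. If it also omits a phantom at $v$, the maximum is simply $\dec$ of one truncated row or column word, which is invariant.
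\end{proof}

\section{Gr\"obner degeneration of rank loci}\label{sec:grobner}

Give $z^{(e)}_{ab}$ the weight $\omega=-(a+b)$ if $e$ is forward, and $\omega=a+b$ if $e$ is backward. The order $\prec$ compares monomials first by degree in the variables of edge $0$, then by total degree, and then by $\omega$. Larger values lead. Remaining ties are broken lexicographically, listing each matrix by rows from top to bottom and each row from right to left. This order selects the antidiagonal term of every minor of a single matrix. For a multihomogeneous polynomial the first two comparisons play no role.

\begin{theorem}\label{thm:rank}
For every array $\br$, the standard monomials of $\C[\Omega(\br)]$ are the $z^{\M}$ with $\M\in\Adm(\br)$.
\end{theorem}

Write $I=I(\Omega(\br))$.

\subsection{The radical of the initial ideal}

\begin{lemma}\label{lem:standard}
If $\M\in\Adm(\br)$, then $z^{\M}\notin\init I$.
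\end{lemma}
\begin{proof}
Lemma~\ref{lem:perm} gives a diagram $\bw$ with $\tau(\bw)=\ad(\M)\leq\br$. Choose $\bu\geq\bw$ by Proposition~\ref{prop:lace}. Its phantom matrices are identities, so it is a representation of $Q$. Every $\bu'$ obtained from it by rescaling the nonzero non-phantom entries lies in $\Omega(\br)$.

Let $\gamma=\operatorname{diag}(\epsilon,\epsilon^2,\dots)$, of the size required. Let $\Gamma$ act on forward matrices by $N\mapsto\gamma^{-1}N\gamma^{-1}$ and on backward matrices by $N\mapsto\gamma N\gamma$. It scales each coordinate by $\epsilon^\omega$. Choose lower unitriangular $x_v$ and upper unitriangular $y_v$, and put $g_v=(\gamma x_v\gamma^{-1})(\gamma^{-1}y_v\gamma)$. As $\epsilon\to0$,
\[
\gamma^{-1}g_v\gamma\to x_v,\qquad\gamma g_v\gamma^{-1}\to y_v.
\]
The point $N(\epsilon)=\big(g_{e^-}(\Gamma^{-1}\bu')_e\,g_{e^+}^{-1}\big)_e$ lies in $\Omega(\br)$. On edge $v$, the limit of $\Gamma N(\epsilon)$ is $x_vu'_vy_{v+1}^{-1}$ if the edge is forward, and $y_{v+1}u'_vx_v^{-1}$ if it is backward. These limits are dense in $\prod_eX_{u_e}$.

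So for multihomogeneous $f\in I$, the part of $f$ of top $\omega$-weight vanishes on $\prod_eX_{u_e}$. Therefore $\init f$ lies in the sum of the ideals $\init I(X_{u_e})$. By Section~\ref{sec:msv} and $\bw\leq\bu$, this sum does not contain $z^{\M}$.
\end{proof}

\begin{lemma}\label{lem:power}
If $\M\notin\Adm(\br)$, then a power of $z^{\M}$ lies in $\init I$.
\end{lemma}
\begin{proof}
Choose thresholds in \eqref{eq:thresholds} whose sum exceeds $r_{[i,j]}$. In each non-phantom corner, select the lines of a longest antidiagonal. In each phantom corner, select the lines of its largest principal submatrix. Let $\Delta\in I$ be the minor on all selected lines of the staircase of a generic representation.

Expand $\Delta$ according to how the selected lines at each vertex are shared between its two regions. Each term is a signed product of minors of the regions. The sizes of these minors are forced, successively from $\R_i$ on, so $\Delta$ is multihomogeneous. Each term is also $\omega$-homogeneous.

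Two adjacent regions are never both phantom. So the weight is uniquely maximized by giving the smallest indices at each vertex to the even region. This is the sharing we began with, and its phantom minors equal $1$. Thus $\init\Delta$ is the product of the chosen antidiagonals. Variables may repeat in it, but each of them divides $z^{\M}$.
\end{proof}

\subsection{A Frobenius splitting}
The repeated variables in Lemma~\ref{lem:power} do not occur for a path. We remove them by the next proposition.

\begin{proposition}\label{prop:radical}
If all $d_v$ equal $d$, then $\init I$ is radical.
\end{proposition}
\begin{proof}
The ideal $I$ is defined over $\mathbb Q$. For a large prime $\pp$, its reduced Gr\"obner basis specializes to that of the reduced rank locus over $\overline{\mathbb F}_{\pp}$. We therefore work over this field.

Put $X=\rep_Q(\bd)$, and let $\mathcal F$ be the product of the $n$ varieties of complete flags $F_v$ in the $d$-dimensional space $V$. For $1\leq c\leq d$, let $\Delta_{e,c}$ be the determinant of the map $F_{e^-,c}\to V/F_{e^+,d-c}$ induced by $N_e$. For $c<d$, let $\Delta'_{e,c}$ be the southeast $c\times c$ minor of $N_e$ if $e$ is forward, and the northwest one if $e$ is backward. Put
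\[
\theta=\prod_e\Big(\prod_{c=1}^d\Delta_{e,c}\prod_{c=1}^{d-1}\Delta'_{e,c}\Big).
\]
Each edge end at $v$ contributes the line bundle $\bigotimes_{c<d}(\det F_{v,c})^{-1}$, whose square is the anticanonical bundle of the flag variety. Hence $\theta$ is an anticanonical section on $\mathcal F\times X$. Its power $\theta^{\pp-1}$ defines a $\pp^{-1}$-linear endomorphism $\phi$ of the structure sheaf \cite[\S1.3]{BK}.

\smallskip
\noindent\emph{Step 1: the leading term.}
Let $\Tr$ be the $\pp^{-1}$-linear map on polynomials that sends $\mu^{\pp}\prod z^{\pp-1}$ to $\mu$, for each monomial $\mu$, and kills all other monomials. The product is over all variables. Expand $\theta^{\pp-1}=\sum_\mu s_\mu\mu$, where the $s_\mu$ are sections on $\mathcal F$. Let $\kappa_\mu$ be the constant obtained by applying to $1$ the map defined by $s_\mu$. On global functions,
\[
\phi(f)=\Tr(\Theta f),\qquad\Theta=\sum_\mu\kappa_\mu^{\pp}\mu.
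\]
In Pl\"ucker coordinates $P$ we have
\[
\Delta_{e,c}=\sum_{|J|=|K|=c}\pm P_J(F_{e^-})\,\det(N_e)_{J,K}\,P_{[d]\setminus K}(F_{e^+}).
\]
Its top $\omega$-weight occurs only at $J=K=[c]$ for a forward edge, and only at $J=K=[d]\setminus[d-c]$ for a backward edge. So, up to sign, the top part of $\theta$ is $\prod_v\sigma(F_v)$ times the product of the $2d-1$ northwest and southeast square minors of every $N_e$, where
\[
\sigma=\prod_{c=1}^{d-1}P_{[c]}P_{[d]\setminus[d-c]}.
\]
The section $\sigma^{\pp-1}$ splits the flag variety \cite[Theorem~2.3.1]{BK}. The antidiagonals of those minors cover each position exactly once. Therefore the leading monomial of $\Theta$ is $\prod z^{\pp-1}$. Since $\Theta$ is homogeneous, $\phi(1)$ is a nonzero constant. Up to a scalar, $\phi$ is a splitting.

\smallskip
\noindent\emph{Step 2: compatible subvarieties.}
Fix an edge $e$ and integers $0\leq r<a,b\leq d$. Let $Y\subset\mathcal F\times X$ be the locus where $F_{e^-,a}\to V/F_{e^+,d-b}$ has rank at most $r$. It is irreducible of codimension $h=(a-r)(b-r)$. Put
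\[
n_c=\big(\min(a,c)+\min(b,c)-c-r\big)_+\qquad(1\leq c\leq2d-1).
\]
On $Y$, the matrix of $\Delta_{e,c}$ has corank at least $n_c$. In particular $N_e$ has rank at most $2d-a-b+r$, so the matrix of $\Delta'_{e,c}$ has corank at least $n_{2d-c}$. The nonzero $n_c$ are the lengths of the antidiagonals of an $(a-r)\times(b-r)$ rectangle. Hence $\theta$ vanishes along $Y$ to order at least $h$.

At the generic point of $Y$, the maximal ideal $\mathfrak m$ has $h$ generators. Thus
\[
\theta^{\pp-1}\mathfrak m\subseteq\mathfrak m^{h(\pp-1)+1}\subseteq\mathfrak m^{[\pp]},
\]
and $\phi$ preserves the ideal of $Y$. It then preserves the ideal of every reduced union of intersections of such loci \cite[Proposition~1.2.1]{BK}.

\smallskip
\noindent\emph{Step 3: descent to $X$.}
Given $N\in\Omega(\br)$, choose flags $F$ by Lemma~\ref{lem:flags}. Let $Y_N$ be the intersection of the loci $Y$ that contain $(F,N)$. By Section~\ref{sec:msv}, its fibre over $F$ is the closure of the set of all $N'$ in that lemma. By $GL$-equivariance, $Y_N$ projects into $\Omega(\br)$.

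There are only finitely many sets $Y_N$, and their union projects onto $\Omega(\br)$. So $\phi(I)\subseteq I$. Finally, if $f\in I$ has leading monomial $\mu^{\pp}$, then $\Tr(\Theta f)\in I$ has leading monomial $\mu$ by Step 1. Hence $\init I$ is radical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
For constant $\bd$, combine the two lemmas with Proposition~\ref{prop:radical}.

In general, choose $d\geq\max d_v$ and add $d-d_v$ indices at each vertex $v$. Place them before the old indices if $v$ lies between two backward edges, and after them otherwise. Padding with zeros increases $\rk_{[i,j]}$ by the total growth $\kappa_{[i,j]}$ of the phantom sizes in $[i,j]$. By \eqref{eq:thresholds}, it increases $\ad_{[i,j]}$ by at least as much.

If $\M\notin\Adm(\br)$, it follows that $z^{\M}$ is the leading monomial of a multihomogeneous polynomial vanishing on the padded locus $\Omega(\br+\kappa)$. Set the new variables to zero. The result lies in $I$. It has the same leading monomial, because shifting indices changes $\omega$ by a constant in each multidegree. Lemma~\ref{lem:standard} gives the other inclusion.
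\end{proof}

\begin{corollary}\label{cor:sum}
Scheme-theoretic intersections of rank loci are reduced. The ideal of $\Omega(\br)$ is the restriction of the ideal of the padded locus $\Omega(\br+\kappa)$.
\end{corollary}
\begin{proof}
In each case, the ideal in question lies in the ideal of a rank locus, and its initial ideal contains all inadmissible monomials. By Theorem~\ref{thm:rank} the two ideals coincide.
\end{proof}

\section{Degeneration of the eigenvalues}\label{sec:eigen}

Return to $\Omega=\overline{GL\cdot L}$ and $\br=\br(\Omega)$. Let $c\cdot N$ be obtained by multiplying the matrix of edge $0$ by $c$. Let $I_0$ be the ideal of the flat limit of $c\cdot\Omega$ as $c\to0$. It consists of the polynomials $H(0,\cdot)$, where $H(c,N)$ is a polynomial that vanishes whenever $c\neq0$ and $N\in c\cdot\Omega$. Equivalently, it is spanned by the top-degree forms of elements of $I(\Omega)$ in the variables of edge $0$.

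\begin{theorem}\label{thm:limit}
$I_0=I(\Omega(\br))$.
\end{theorem}

The representations of $\widetilde Q$ with invertible phantom matrices form an open set. Base change at one end of each phantom identifies it with the product of $\rep_Q(\bd)$ and some general linear groups. This identification matches the varieties $c\cdot\Omega$, and the rank loci, of the two quivers. So in this section we may assume that $Q=\widetilde Q$.

\subsection{Poles of minors}
Put $\mathbb V=\bigoplus_{k\text{ even}}V_k$ and $\mathbb V'=\bigoplus_{k\text{ odd}}V_k$. These are free $\C[s^{\pm1}]$-modules, where $s$ shifts $k$ to $k-2\ell$. The staircase of $N$ is a map $\mathbb V\to\mathbb V'$ with matrix $\Phi_N(s)$.

Fix even $i\leq j$. Let $G_N$ be the matrix of this map in the standard $\C[s]$-bases of the lattices $\mathbb V_{\leq j}$ and $\mathbb V'_{<i}$. It is $\Phi_N(s)$ with its rows and columns multiplied by powers of $s$. The rank $\rk_{[i,j]}(N)$ is the dimension of the image of $\mathbb V_{\leq j}$ in $\mathbb V'/\mathbb V'_{<i}$.

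Write the nonzero entries of the Smith form of $G_N$ over $\C[s]$ as $s^{-\nu_a}g_a$. Here $\nu_1\geq\nu_2\geq\cdots$, and the polynomials $g_1\mid g_2\mid\cdots$ are monic and prime to $s$. Then
\begin{equation}\label{eq:nu}
\rk_{[i,j-2\ell k]}(N)=\sum_a(\nu_a-k)_+\qquad(k\in\Z).
\end{equation}
In particular, $\rk_{[i,j]}(N)$ is the greatest pole order at $0$ of a minor of $G_N$. For $N=L$ we have $\deg g_a=\delta_a$, and
\begin{equation}\label{eq:rnu}
r_{[i,j]}=\sum_a(\nu_a-\delta_a)_+.
\end{equation}
Indeed, $(\nu_a-\delta_a)_+\leq(\nu_a-k)_++(k-\delta_a)_+$, with equality when $k$ lies weakly between $\nu_a$ and $\delta_a$. Some $k\geq0$ does so for every $a$, since $\nu$ decreases and $\delta$ increases.

For a matrix $G$ of Laurent polynomials over a ring and an integer $r\geq0$, let $\mathcal I_r(G)$ be the ideal generated by the coefficients of $s^{-a}$, $a>r$, in all minors of $G$. Expanding the minors of a sum shows that adding a polynomial matrix to $G$ does not change this ideal.

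We need Weyman's theorem \cite[Theorem~4.6]{Weyman} in the following form. Let $\mu$ be a partition of $D$. The prime ideal of the closure of the nilpotent class of Jordan type $\mu$ is generated by the coefficients whose vanishing says that, for each $a\geq0$, all $(D-a)$-minors of $sI-x$ are divisible by $s^{\mu_{a+1}+\mu_{a+2}+\cdots}$. The reduction to this theorem in the next proof follows Eisenbud--Saltman \cite{ES}.

\begin{lemma}\label{lem:generic}
If $G=\sum_{k=1}^KG_ks^{-k}$ has generic $m\times m$ coefficients, then $\mathcal I_r(G)$ is radical.
\end{lemma}
\begin{proof}
Put $D=mK$ and $h=D-r$. We may assume $h>0$, since otherwise the ideal is zero. Let $\mathcal J\subset\C[\Mat_D]$ be the ideal expressing that, for each $a\geq0$, all $(D-a)$-minors of $sI-x$ are divisible by $s^{(h-aK)_+}$.

Let $x$ be the block companion matrix of $s^K(I+G)$. Then $sI-x$ and $s^K(I+G)$ present the same module, so they have the same Fitting ideals. Thus $\mathcal I_r(G)$ is the restriction of $\mathcal J$ to block companion matrices. The conjugation map from $GL_D\times\{\text{companion matrices}\}$ to $\Mat_D$ is smooth. Indeed, its source is the open set of tuples $(x,v_1,\dots,v_m)$ for which the vectors $v_ax^k$, $0\leq k<K$, form a basis. As $\mathcal J$ is conjugation invariant, it suffices to show that $\mathcal J$ is prime.

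Let $\mu$ be the partition of $h$ whose parts all equal $K$, except possibly a smaller last part. Put $\mu^+=(\mu_1+r,\mu_2,\dots)$. Adding the remaining $r$ coefficients of the characteristic polynomial to $\mathcal J$ gives Weyman's prime ideal for $\mu^+$. The variety of $\mathcal J$ contains all matrices with nilpotent part of type $\mu$ and $r$ further distinct nonzero eigenvalues. Each of their classes has the same dimension as the class of $\mu^+$. So each of the $r$ homogeneous equations lowers the dimension by exactly one.

We remove these equations one at a time. Suppose $R$ is one of the graded quotient rings, and $R/(f)$ is a domain of dimension $\dim R-1$. Take a minimal prime $\mathfrak q$ of $R$ of maximal dimension. Then $f\notin\mathfrak q$, and comparing dimensions gives $\mathfrak q\subseteq(f)$. So $\mathfrak q=f\mathfrak q$, and $\mathfrak q=0$ by Nakayama's lemma.
\end{proof}

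\begin{proposition}\label{prop:equations}
For even $i\leq j$ and $r\geq0$, the ideal of the reduced locus $\{\rk_{[i,j]}\leq r\}$ is $\mathcal I_r(G_N)$, where $N$ is the generic representation.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:sum} we may pad so that $\bd$ is constant. Then $G_N$ is square. Let $\mathcal M$ be the space of periodic maps $\Psi:\mathbb V\to\mathbb V'$ that change the vertex by at most $2b+1$. It contains $X=\rep_Q(\bd)$, which is the case $b=0$. Define $G_\Psi$ using the same bases as before. Let $Z\subseteq\mathcal M$ be the reduced locus where every minor of $G_\Psi$ has pole order at most $r$. We claim that the scheme $Z\cap X$ is reduced.

Assume this for the moment. Choose $K$ so that all exponents of $s$ in $G_N$ lie in $[-K,K]$. Choose $b$ so large that $\mathcal M$ contains the space $\mathcal P$ of all $\Psi$ for which $G_\Psi$ has exponents in this range. By Lemma~\ref{lem:generic}, a polynomial vanishing on $Z$ restricts on $\mathcal P$ to an element of $\mathcal I_r(G_\Psi)$. So it restricts on $X$ to an element of $\mathcal I_r(G_N)$. By the claim, these restrictions generate the ideal of the locus. The opposite inclusion follows from \eqref{eq:nu}.

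To prove the claim, we linearize. Let $E$ and $E'$ be the $\Z/\ell$-graded spaces with $E_a=V_{2a}$ and $E'_a=V_{2a+1}$, and give $t$ degree one. Representations of $Q$ are the degree-preserving pencils $A+tB:E[t]\to E'[t]$, where $A$ collects the forward matrices and $B$ the backward ones. After a shift of the grading of $E'$, the space $\mathcal M$ consists of the degree-preserving polynomials $\Psi=\sum_{k=0}^{2b+1}\Psi_kt^k$.

Consider the dimensions of the graded pieces of the kernel of $\Psi$ modulo $t^h$, for $h\geq1$. Consider also the same numbers for the reversed polynomial. We call all of these \emph{nullities}. The set $Z$ is defined by a lower bound on one nullity, with $h=(j-i)/2+b+1$. The set $X$ is also defined by lower bounds on nullities: they say that $\Psi$ and its reverse vanish modulo $t^b$. For a pencil, lower bounds on nullities are upper bounds on the $\rk_{[i',j']}$ with $i'\equiv j'\pmod2$.

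Let $\mathcal S$ be the affine space of degree-preserving pencils $E^{2b+1}\to E'\oplus E^{2b}$ of the form
\[
(x_0,\dots,x_{2b})\longmapsto\Big(\sum_kx_k\Xi_k(t),\ x_1-tx_0,\ \dots,\ x_{2b}-tx_{2b-1}\Big).
\]
Here the $\Xi_k$ are arbitrary homogeneous pencils, and the grading of the $k$th copy of $E$ is lowered by $k$. Thus $\mathcal S$ lies in a larger space $\rep_Q(\widehat\bd)$. The formula $\Psi=\sum_kt^k\Xi_k$ defines a linear surjection $\pi:\mathcal S\to\mathcal M$. Solving the last $2b$ equations shows that $\pi$ preserves nullities, up to a shift of grading. So $\pi^{-1}Z$ and $\pi^{-1}X$ are, as sets, the intersections of $\mathcal S$ with two rank loci $\widehat Z$ and $\widehat X$.

Forgetting the grading, the last $2b$ components form a sum of copies of a single $(2b+1)\times2b$ Kronecker block. This pencil has no self-extensions, and so neither does its graded version. Its orbit is therefore open. Hence the action map $GL(\widehat\bd)\times\mathcal S\to\rep_Q(\widehat\bd)$ is smooth, and $\mathcal S$ meets every reduced invariant subscheme in a reduced scheme. Apply this to $\widehat Z$, to $\widehat X$, and to $\widehat Z\cap\widehat X$, which is reduced by Corollary~\ref{cor:sum}. We find that $\pi^{-1}(Z\cap X)$ is reduced. This proves the claim.
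\end{proof}

\subsection{Deforming a nilpotent operator}
Let $T=\bigoplus_{a\in\Z/\ell}T_a$ carry an operator $y$ of degree one. Put $\eta_T(a,h)=\dim\ker(y^h|_{T_a})$. Part (b) below is an elementary form of the topological flatness of the standard local model; compare \cite{Goertz}.

\begin{lemma}\label{lem:peel}
Suppose $y$ is nilpotent and $\eta_T(a,\ell)\geq m$ for all $a$. There is a graded invariant subspace $S$, with $\dim S_a=m$ for all $a$, such that:
\begin{enumerate}
\item[(a)] $\eta_{T/S}(a,h)=\min\big(\eta_T(a,h),\,\eta_T(a,h+\ell)-m\big)$ for all $h\geq0$;
\item[(b)] $y|_S$ is the limit, as $c\to0$, of degree one operators $y_c$ with $y_c^\ell=c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a homogeneous basis of Jordan chains, and fix an order on the chains. The \emph{depth} of a basis vector is its number of predecessors in its chain. Each chain has at most one vector in $\ker y^\ell\cap T_a$. Let $S_a$ be spanned by the $m$ deepest of these vectors, breaking ties by the order on chains.

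Let $x$ be selected in degree $a$, with $xy\neq0$. Suppose a chain has a vector of $\ker y^\ell\cap T_{a+1}$ that is ranked ahead of $xy$. Then its last vector of degree $a$ is ranked ahead of $x$. Fewer than $m$ chains have this property, so $xy$ is selected. Thus $S$ is invariant.

By construction, in degree $a+h$ the space $S\cap\operatorname{im}y^h$ has dimension
\[
\min\big(m,\dim(\ker y^\ell\cap\operatorname{im}y^h)_{a+h}\big)=\min\big(m,\eta_T(a,h+\ell)-\eta_T(a,h)\big).
\]
Adding $\eta_T(a,h)-m$ gives $\eta_{T/S}(a,h)$, which proves (a).

The operators satisfying (b) form a closed set. It contains every operator whose chains all have length $\ell$: send the last vector of each chain to $c$ times the first. For the other operators on $S$ with $y^\ell=0$, use descending induction on the sum of the squares of the chain lengths.

Since $\dim S_a$ is constant, as many chains end in degree $a$ as start in degree $a+1$. This remains true after discarding the chains of length $\ell$. So a chain $x_1,\dots,x_\alpha$ with $\alpha<\ell$ is followed in degree by a different chain $x'_1,\dots,x'_\beta$ with $\beta<\ell$. If $\alpha+\beta\leq\ell$, deform $y$ by $x_\alpha y=\epsilon x'_1$, which merges the two chains. Otherwise deform it by $x'_\beta y=\epsilon x_{\alpha+\beta-\ell+1}$, which gives chains of lengths $\ell$ and $\alpha+\beta-\ell$. In both cases $y^\ell=0$ still holds and the sum of squares increases.
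\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}
The matrix $\Phi_{c\cdot L}(cs)$ is $\Phi_L(s)$ with block row $0$ multiplied by $c$. So passing from $L$ to $c\cdot L$ multiplies the roots of the invariant factors by $c$. It preserves all interval ranks.

\smallskip
\noindent\emph{The inclusion $I(\Omega(\br))\subseteq I_0$.}
By Corollary~\ref{cor:sum}, it suffices to treat the ideal of a single locus $\{\rk_{[i,j]}\leq r_{[i,j]}\}$. Unless $i$ and $j$ are both even, this locus contains every $c\cdot\Omega$, and we are done.

Let $i$ and $j$ be even, and use the Smith form of $G_L$. Minors of size greater than $\rho$ vanish on $c\cdot\Omega$. For $b\leq\rho$, put $\nu=\nu_1+\dots+\nu_b$ and $\delta=\delta_1+\dots+\delta_b$. On $c\cdot\Omega$, each $b$-minor $\Delta$ of $G_N$ lies in $s^{-\nu}g^{(c)}(s)\C[s]$, where
\[
g^{(c)}(s)=c^\delta(g_1\cdots g_b)(s/c).
\]
This polynomial is monic in $s$, polynomial in $c$, and equal to $s^\delta$ at $c=0$.

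For large $K$, divide $s^K\Delta$ by $s^{K-\nu}g^{(c)}$. The coefficients of the remainder are polynomials in $(c,N)$ that vanish on the family. Setting $c=0$ shows that $I_0$ contains the coefficient of $s^{-a}$ in $\Delta$ for every $a>\nu-\delta$. By \eqref{eq:rnu}, $\nu-\delta\leq r_{[i,j]}$. Proposition~\ref{prop:equations} now gives the inclusion.

\smallskip
\noindent\emph{The inclusion $I_0\subseteq I(\Omega(\br))$.}
Given $N\in\Omega(\br)$, we construct $N_c\in c\cdot\Omega$ tending to $N$.

We use Bongartz's theorem \cite{Bongartz}: for representations $N',L'$ of an acyclic extended Dynkin quiver with the same dimension vector, $N'\in\overline{GL\cdot L'}$ if and only if $\dim\Hom(W,N')\geq\dim\Hom(W,L')$ for all $W$. The indecomposable $W$ are strings and bands \cite{BR}. For a nonprojective string, a projective presentation identifies $\Hom(W,N')$ with the kernel of an interval of the staircase. For a band it gives the kernel of $\Phi_{N'}(s)$ over $\C[s]/(s-\zeta)^k$, for some $\zeta\neq0$ and $k\geq1$. Write $\rk_{\zeta,k}(N')$ for the $\C$-rank of the latter map. It thus suffices to bound all $\rk_{[i,j]}(N_c)$ and $\rk_{\zeta,k}(N_c)$ by their values at $c\cdot L$.

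For $\xi\neq0$, let $m(\xi,k)$ be the number of $f_a$ divisible by $(s-\xi)^k$. List the nonzero values as $m_1\geq m_2\geq\cdots$, with corresponding roots $\xi_1,\xi_2,\dots$. Since $f_1\mid f_2\mid\cdots$, this partition is conjugate to $(\delta_\rho,\dots,\delta_1)$. Hence
\begin{equation}\label{eq:conj}
\sum_a(k-\delta_a)_+=\sum_{b\leq k}(\rho-m_b),\qquad\rk_{c\xi,k}(c\cdot L)=\sum_{b\leq k}\big(\rho-m(\xi,b)\big).
\end{equation}
Let $\rho'$ be the rank of $\Phi_N$ over $\C(s)$. Applying \eqref{eq:nu} to long intervals gives $\rho'\leq\rho$. Let $m'_1\geq\dots\geq m'_q$ be the positive terms among the $m_k-(\rho-\rho')$.

By the classification into strings and bands, we can write $N=T\oplus N''$ as follows. The backward matrices $B$ of $T$ are invertible, and $y=-AB^{-1}$ is a nilpotent operator of degree one on the source spaces $T_a$ of $T$. In each indecomposable summand of $N''$, the forward maps are all injective or all surjective.

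Let $i=2a$ and $j=i+2h-2$, with $h\geq0$. The matrix of $[i,j]$ is block triangular, with the forward matrices on its diagonal. For $T$, its kernel has dimension $\eta_T(a,h)$. For each indecomposable summand of $N''$, it has full rank. Therefore
\[
\rk_{[i,j+2\ell b]}(N)=\rk_{[i,j]}(N)+b\rho'+\eta_T(a,h)-\eta_T(a,h+b\ell).
\]
Bound the left side using \eqref{eq:r} with $k=b$, together with \eqref{eq:conj}. For $0\leq b\leq q$ this gives
\begin{equation}\label{eq:key}
\rk_{[i,j]}(N)+\eta_T(a,h)-\big(\eta_T(a,h+b\ell)-m'_1-\dots-m'_b\big)\leq\rk_{[i,j]}(L).
\end{equation}
For $h=0$ it says that $\eta_T(a,b\ell)\geq m'_1+\dots+m'_b$.

Apply Lemma~\ref{lem:peel} with $m'_1$, then to the quotient with $m'_2$, and so on. Since the $m'_b$ weakly decrease, the quotient after $k$ steps has kernel dimensions
\[
\eta_k(a,h)=\min_{0\leq b\leq k}\big(\eta_T(a,h+b\ell)-m'_1-\dots-m'_b\big).
\]
The case $h=0$ of \eqref{eq:key} gives $\eta_k(a,\ell)\geq m'_{k+1}$ for $k<q$. So all $q$ steps are possible.

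Write $y$ in block triangular form for this filtration. By Lemma~\ref{lem:peel}(b), we can deform its $k$th diagonal block, for $k\leq q$, to an operator whose $\ell$th power is $c\xi_k$. Keep the other blocks of $y$ fixed, as well as $B$ and $N''$. This gives operators $y_c$ and representations $N_c\to N$. We check the three kinds of rank condition.

The nilpotent part of $y_c$ is isomorphic to the last quotient. So for even $i$ and $j$,
\[
\rk_{[i,j]}(N_c)=\rk_{[i,j]}(N)+\eta_T(a,h)-\eta_q(a,h)\leq\rk_{[i,j]}(L)
\]
by \eqref{eq:key}. On the other intervals, a summand with invertible backward matrices has full rank, so the ranks of $N_c$ equal those of $N$.

Finally, the pencil of the deformed summand is equivalent to the sum of an identity matrix and $s-y_c^\ell|_{T_0}$. The first $k$ diagonal blocks with eigenvalue $c\xi$ show that
\[
\dim\ker\big((y_c^\ell-c\xi)^k|_{T_0}\big)\geq\sum_{b\leq k}\big(m(\xi,b)-\rho+\rho'\big)_+.
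\]
The rank $\rk_{c\xi,k}(N_c)$ is at most $k\rho'$ minus this dimension. By \eqref{eq:conj} it is at most $\rk_{c\xi,k}(c\cdot L)$. Hence $N_c\in c\cdot\Omega$.\qed

\section{Characters and the proof of Theorems~\ref{thm:main} and~\ref{thm:basis}}\label{sec:proof}

The order $\prec$ refines the degree in the variables of edge $0$, so $\init I(\Omega)=\init I_0$. Theorem~\ref{thm:basis} now follows from Theorems~\ref{thm:rank} and~\ref{thm:limit}.

For an arbitrary array $\br$, fix a degree for each edge. By Theorem~\ref{thm:rank}, the character of this finite-dimensional piece of $\C[\Omega(\br)]$ is the weight enumerator of the admissible tuples with these entry sums. By Proposition~\ref{prop:crystal}, those tuples form a disjoint union of crystals of irreducible representations. Each such crystal has one highest-weight element, and irreducible characters are linearly independent. This proves a graded rule for all rank loci.

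\begin{theorem}\label{thm:graded}
For every array $\br$, the multiplicity of highest weight $\Lambda$ in the part of $\C[\Omega(\br)]$ of multidegree $(n_e)$ is the number of highest-weight $\M\in\Adm(\br)$ of weight $\Lambda$ in which each $M_e$ has entry sum $n_e$.
\end{theorem}

Now filter $\C[\Omega]$ by the degree in the variables of edge $0$. This filtration is $GL$-stable. By Theorem~\ref{thm:limit}, its associated graded ring is $\C[\Omega(\br(\Omega))]$. By complete reducibility, the two rings are isomorphic as $GL$-modules. Summing Theorem~\ref{thm:graded} over all multidegrees proves Theorem~\ref{thm:main}.\qed

\begin{remark}[Testing admissibility]\label{rem:finite}
Let $D=\sum_{k=0}^{2\ell-1}\dim V_k$, and fix $i\leq j<i+2\ell$. The spaces $U_{i,i+2\ell K}$ are monotone in $K$, so they are constant for $K\geq D$. By \eqref{eq:increments}, $\rk_{[i,j+2\ell K]}$ is an affine function of $K$ in that range. By Proposition~\ref{prop:lace}, so is $\ad_{[i,j+2\ell K]}(\M)$. Since $\delta_a\leq D$, equations \eqref{eq:nu} and \eqref{eq:rnu} show that $r_{[i,j+2\ell K]}$ is affine for $K\geq2D$.

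It therefore suffices to compare values for $K\leq2D+1$, and then the final slopes. Each value of $\ad$ is a longest path computation. So, given $\br(\Omega)$, admissibility is decidable in polynomial time.
\end{remark}

\section{Application to matrix pencils}\label{sec:pencils}

Let $n=2$, with one forward and one backward edge. Then $L$ is a pencil $A+sB$, and there are no phantom regions. Suppose its Kronecker form has singular blocks of sizes $a_x\times b_x$, where $|a_x-b_x|=1$, and a regular part of size $e$. Let $\mu$ list the degrees of its invariant factors, and let $\mu^\infty$ list the sizes of its Jordan blocks at infinity.

\begin{corollary}
Suppose $[i,j]$ meets $\alpha$ block rows and $\beta$ block columns. The multiplicities for the orbit closure of the pencil are given by Theorem~\ref{thm:main} with
\[
r_{[i,j]}=\sum_x\min(\alpha a_x,\beta b_x)+e\min(\alpha,\beta)-
\begin{cases}
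\sum_a\min(\alpha,\mu_a)&i,j\text{ even,}\\
\sum_a\min(\alpha,\mu^\infty_a)&i,j\text{ odd,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{corollary}
\begin{proof}
For even $i,j$ we have $\alpha=\beta$ and $G_L=s^{-\alpha}(A+sB)$. Then \eqref{eq:rnu} gives
\[
r_{[i,j]}=\sum_a(\alpha-\deg f_a)_+=\alpha\rho-\sum_a\min(\alpha,\mu_a),
\]
where $\rho=e+\sum_x\min(a_x,b_x)$. In the other cases $r_{[i,j]}=\rk_{[i,j]}(L)$, which is additive over Kronecker blocks. Every block has full rank on these intervals, with one exception: for odd $i,j$, a Jordan block of size $m$ at infinity has corank $\min(\alpha,m)$.
\end{proof}

\begin{example}[Zwara's orbit closure]
Let $L$ be the sum of a $1\times2$ block and a $2\times1$ block. Its orbit closure is the non-normal variety of \cite{Zwara}. Here $r_{[i,j]}=\alpha+\beta=j-i+2$. So $m_{\Omega,\Lambda}$ counts the highest-weight pairs of $3\times3$ matrices of weight $\Lambda$ such that, for every $k$, each antidiagonal in $k$ consecutive regions has length at most $k+1$.

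For instance, take $\Lambda=((1,1,1),(-1,-1,-1))$. There are four highest-weight pairs, one for each $0\leq a\leq3$. The matrix $M_0$ has $1$'s on the antidiagonal of its northwest $a\times a$ square, and $M_1$ has $1$'s on the antidiagonal of its southeast $(3-a)\times(3-a)$ square. Each pair has an antidiagonal of length $6$ in four consecutive regions, so $m_{\Omega,\Lambda}=0$. This agrees with the vanishing on $\Omega$ of all four coefficients of $\det(A+sB)$.
\end{example}

\end{document}
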